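\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large {\bf Little Groups of Preon Branes\\[2mm] beyond Eleven Dimensions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{abstract}
Orbits and little groups are found for all preons at $d=12$ and for all
massless preons at $d=13,14$. Massive orbits at $d=12$ are separated by
four real invariants, and their little groups are $SU(2)\times SU(2)$,
$Sp(2)$, $SU(3)\times SU(2)$, $G_2\times SU(2)$ and $SU(5)$. There are 19
conjugacy classes of massless little groups at $d=13$ and 11 at $d=14$.
The same method gives the little algebras of all 30/32 BPS states of the
M-theory algebra, 18 massive and 6 massless. It is also shown that every
compact Lie group is the little group of a massive preon in all
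sufficiently large dimensions $d\equiv3 \pmod 8$.
\end{abstract}

\pagebreak

\section{Introduction and Conclusion}

In M-theory and related theories the anticommutator of supercharges is a
general symmetric matrix,
\begin{equation}\label{alg}
\{Q_\alpha,Q_\beta\}=Z_{\alpha\beta},
\end{equation}
whose expansion in gamma matrices contains brane charges along with the
momentum \cite{Tow}. In a unitary representation $Z$ is non-negative, and
its rank is the number of broken supersymmetries. The states of rank one,
$Z=\lambda\lambda^T$ with $\lambda$ a commuting spinor, are the preons of
\cite{Band}. Wigner's construction of their representations requires the
orbits of $\lambda$ and the little group of each orbit.

H.~Mkrtchyan and R.~Mkrtchyan \cite{MM} tabulated these groups for
massless preons at $d\le11$ and for massive ones at $d=5,8,9$. The other
massive cases in that range are known from work on parallel and Killing
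spinors: the Lorentz stabilizer is $SU(3)$ at $d=7$ \cite{CM7} and $SU(5)$
at $d=11$ \cite{Bry,FO}. Bryant \cite{Bry} also showed that the mass is
the only invariant at $d=11$; the number 7 given in \cite{MM} is the
codimension of the massless orbit. The connected groups which fix several
eleven-dimensional spinors individually are listed in \cite{GGP},
following \cite{FO,CM11}. Complex spinors are classified up to dimension
fourteen \cite{Igu,GV,Pop}, and \cite{SS} is a recent treatment of the
cases with finitely many projective orbits. These classifications do not
settle the Lorentzian problem at $d=12,13,14$, where the minimal real
spinor complexifies to a pair of irreducible spinors.

In this paper we classify all preon orbits at $d=12$ and all massless ones
at $d=13,14$. We give normal forms and determine the little groups
exactly, with their embeddings and disconnected components. Thus the
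massive tables now cover every dimension in which the generic little group
is infinite, and the massless tables every dimension in which its compact
part is infinite. For the M-theory algebra itself we pass from rank one to
rank two and find the little algebras of all 30/32 BPS states. The little
group of such a state may rotate its two constituent spinors into each
other, so it need not be among the groups listed in \cite{GGP}. Finally we
determine which groups occur when $d$ is unrestricted. The massive little
groups are exactly the compact Lie groups, and the same is true of the
compact parts of the massless ones. To our knowledge the results on
massive orbits at $d=12$, massless orbits at $d=13$, rank two and
unrestricted $d$ are new.

The cases $d=11,\dots,14$ all follow from one compact representation, the
isotropy representation of the symmetric space
$E_7/Spin(12)\cdot SU(2)$. Its isotropy algebras, and so the Lie algebras
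in our $d=14$ list, are given by the general theory of symmetric spaces
\cite{Hel,Tam}. Its reduction to $SU(2)^3$ acting on three doublets
appears in \cite{GG}. The massless case at $d=12$ is Bryant's
classification for $Spin(10)$ \cite{Bry}. Generic finiteness is proved by
the index argument of \cite{AVE}, and the construction for unrestricted
$d$ starts from a theorem of Mostow and Palais \cite{Bre}.

By induction from the little groups, the preon tables give all unitary
irreducible representations of the bosonic tensorial Poincar\'e group
supported on these orbits. They can therefore be used in the problems of
brane content and statistics raised in \cite{MM}. We do not obtain
complete lists for massive preons at $d\ge13$ or massless ones at
$d\ge15$, and for rank two we determine only the Lie algebras.

Section 2 states the classification in Tables 1--3, solves the auxiliary
problem for $Spin(12)$, and then goes through the dimensions in turn.

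\section{Little groups of preons and preon pairs}

We use the conventions of \cite{MM}. The spinor $\lambda\neq0$ lies in the
minimal real spinor space $S$, of dimension $N$. The symmetry group is
$G=Spin_0(1,d-1)\times R$, where $R=SU(2)$ for symplectic spinors
($d\equiv5,6,7 \bmod 8$) and $R$ is trivial otherwise. The little group of
a preon means the stabilizer $G_\lambda$; the stabilizer of $Z$ is
$G_\lambda\times\{\pm1\}$. We write $T_n$ for the group of $n$
translations, $Sp(n)$ for the compact symplectic group of rank $n$, and
$Q_8\subset Pin(2)\subset SU(2)$ for the quaternion group and the
normalizer of $U(1)$.

The massless little groups are $(H\rtimes\Pi)\ltimes T_{d-2}$, where
$H\subset Spin(d-2)$ and $\Pi$ projects isomorphically onto a subgroup of
$R$. In each line of Table 1 every $H$ occurs with every $\Pi$, and each
pair gives one conjugacy class. The second column is the number of
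parameters of massless orbits.

\medskip
\noindent Table 1. Massless preons.
\[
\begin{array}{c|c|l|l}
d&\text{param.}&H&\Pi\\ \hline
12&1&SU(4),\ Spin(7),\ SU(5)&1\\ \hline
13&5&1,\ SU(2),\ SU(2)^2,\ Sp(2)&Q_8,\ Pin(2),\ SU(2)\\
&&SU(3),\ SU(3)\times SU(2),\ SU(4),\ SU(5)&Pin(2)\\
&&G_2,\ G_2\times SU(2),\ Spin(7)&SU(2)\\ \hline
14&3&SU(2)^3,\ Sp(2)\times SU(2)&Q_8,\ Pin(2),\ SU(2)\\
&&Sp(3)&Q_8,\ Pin(2)\\
&&SU(4)\times SU(2),\ SU(6)&Pin(2)\\
&&Spin(7)\times SU(2)&SU(2)
\end{array}
\]

The massive orbits at $d=12$ correspond one-to-one to the triples
$(m,x,y)$, with $m$ the mass and $x\in\RR$, $y\in\CC$ the invariants
(\ref{xy}) below, which satisfy
\begin{equation}\label{region}
m>0,\qquad |y|\le1,\qquad |y|\le x\le\tfrac12(1+|y|^2).
\end{equation}

\noindent Table 2. Massive preons at $d=12$.
\[
\begin{array}{l|l|l}
\text{invariants}&\text{little group}&\text{action on }\RR^{11}\\ \hline
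|y|<x<\frac12(1+|y|^2)&SU(2)\times SU(2)&4+4+1+1+1\\
x=\frac12(1+|y|^2)<1&Sp(2)&8+1+1+1\\
0<x=|y|<1&SU(3)\times SU(2)&6+4+1\\
x=y=0&G_2\times SU(2)&7+4\\
x=|y|=1&SU(5)&10+1
\end{array}
\]

\noindent Table 3. Little algebras of non-negative $Z$ of rank two at
$d=11$. In the massless case the semidirect summand $\RR^9$ is omitted.
\[
\begin{array}{l|l|l}
&\text{algebras}&h\\ \hline
\text{massless}&h\ \text{and}\ h\oplus u(1)&su(3),\ su(4),\ g_2\\ \hline
\text{massive}&h\ \text{and}\ h\oplus u(1)&0,\ su(2),\ su(2)\oplus su(2),\ sp(2),\\
&&su(3),\ su(3)\oplus su(2),\ su(4),\ su(5)\\
&h\oplus u(1)\ \text{only}&g_2,\ spin(7)
\end{array}
\]

\medskip
\noindent{\it Reduction to compact groups.}
This step is standard. The matrices $P_i=\Gamma^0\Gamma^i$,
$i=1,\dots,d-1$, act on $S$ as real symmetric matrices with
$\{P_i,P_j\}=2\delta_{ij}$. Boosts are generated by $P_i/2$ and rotations
by $P_iP_j/2$, and the momentum is $p^0=|\lambda|^2$,
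$p^i=\langle\lambda,P_i\lambda\rangle$. For a unit vector $n$ we have
$(n^iP_i)^2=1$. Hence $n^ip^i\le p^0$, with equality exactly when
$n^iP_i\lambda=\lambda$, and $p$ is timelike or null.

Massive orbits are therefore the orbits of $Spin(d-1)\times R$ on the
spinors with $p^i=0$, and their little groups are compact. A massless
spinor can be rotated into $S_+=\ker(P_{d-1}-1)$. The null rotations
$P_j(1-P_{d-1})$, $j\le d-2$, annihilate $S_+$, and the boost $P_{d-1}$
rescales it. So massless orbits are the orbits of $Spin(d-2)\times R$ on
the unit sphere of $S_+$, and the little group is the semidirect product
of the compact stabilizer with $T_{d-2}$.

\medskip
\noindent{\it The auxiliary representation.}
Let $\Delta=\CC^{32}$ be a half-spinor space of $Spin(12)$. It has an
invariant antilinear map $J$ with $J^2=-1$. Together with $i$ it generates
a group $R_0=SU(2)$ commuting with $Spin(12)$. Put $K=Spin(12)\times R_0$.

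We use the following facts on symmetric spaces \cite{Hel}. The action of
$K$ on $\Delta$ is the isotropy representation of the space E\,VI, of rank
four. Its restricted root system is $F_4$, with multiplicity 1 for long
roots and 4 for short ones. Let $\mathfrak a\subset\Delta$ be a maximal
abelian subspace and $M$ its pointwise stabilizer, so that
$\dim M=69-60=9$. Each orbit meets a closed Weyl chamber in $\mathfrak a$
exactly once. For $\lambda\in\mathfrak a$ the stabilizer $K_\lambda$ is
generated by $M$ and its own identity component, and depends only on the
set of roots vanishing at $\lambda$. If $n_l$ long and $n_s$ short
positive roots vanish, then
\begin{equation}\label{dim}
\dim K_\lambda=9+n_l+4n_s .
\end{equation}

Write $\RR^{12}=V_1\oplus V_2\oplus V_3$, where each $V_k$ is a copy of
the quaternions. Let $L_k$ and $D_k$ be the $SU(2)$ groups of left and
right multiplications on $V_k$, and $L=L_1\times L_2\times L_3$. With a
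suitable orientation $\Delta$ is the sum of four products of three
doublets, belonging to $D_1D_2D_3$, $D_1L_2L_3$, $L_1D_2L_3$ and
$L_1L_2D_3$. The first, $F=\CC^2\otimes\CC^2\otimes\CC^2$, is the fixed
space of $L$. For real $z$ put
\begin{equation}\label{nf}
\lambda(z)=z_0\ket{000}+z_1\ket{011}+z_2\ket{101}+z_3\ket{110}\in F.
\end{equation}
The four basis vectors are pure spinors whose weights
$(\pm\frac12,\dots,\pm\frac12)$ differ pairwise in four signs. Adding the
common $R_0$-weight $1/\sqrt2$ turns these weights into four orthogonal,
hence strongly orthogonal, roots of $E_7$. So the spinors (\ref{nf}) form
a maximal abelian subspace $\mathfrak a$, on which the $2z_a$ are long
restricted roots. Any restricted root is then $\sum n_az_a$, with integer
Cartan numbers $n_a$ and $\sum n_a^2=4$ or $2$. Each equation has 24
solutions. Thus the long roots are $\pm2z_a$ and
$\pm z_0\pm z_1\pm z_2\pm z_3$, the short roots are $\pm z_a\pm z_b$, and
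a chamber is
\begin{equation}\label{chamber}
z_0\ge z_1+z_2+z_3,\qquad z_1\ge z_2\ge z_3\ge0 .
\end{equation}

The complexification of the real space $F$ is a product of four doublets,
the last belonging to $R_0$. In it $\lambda(z)$ reads
\begin{multline*}
z_0(\ket{0000}+\ket{1111})+z_1(\ket{0110}+\ket{1001})\\
+z_2(\ket{1010}+\ket{0101})+z_3(\ket{1100}+\ket{0011}).
\end{multline*}
Let $D$ be the diagonal $SU(2)$ of $D_1\times D_2\times D_3\times R_0$.
This expression shows that $Q_8\subset D$ fixes every $\lambda(z)$, that
$Pin(2)\subset D$ fixes it if $z_0=0$, and that $D$ fixes it if also
$z_1+z_2+z_3=0$.

We claim that $M=L\times Q_8$. Let $(g,r)\in M$. Then
$g\ket{000}=r^{-1}\ket{000}$ is a pure spinor of the form
$\alpha\ket{000}+\beta\ket{111}$, so $\alpha\beta=0$ and $r\in Pin(2)$.
Suppose $r$ is a phase. Then $g$ commutes with the complex structures of
the four pure spinors, so it is an element of $L$ times phases
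$t_k\in U(1)\subset D_k$, with
\[
t_1t_2t_3=\frac{t_1}{t_2t_3}=\frac{t_2}{t_1t_3}=\frac{t_3}{t_1t_2}=r^{-1}.
\]
Multiplying gives $r^4=1$, so the image of $M$ in $R_0$ has at most eight
elements. If $r=1$, then $t_k=\pm1$ and $t_1t_2t_3=1$. Such an element
lies in $L$, because $(-1)_{L_k}(-1)_{D_k}$ is the same element $-1$ of
$Spin(12)$ for each $k$. This proves the claim.

The proper subdiagrams of the $F_4$ diagram are of eleven types.
Subdiagrams of the same type are conjugate, through the Weyl groups of the
long and the short $A_2$. Table 4 gives a point of each type; the $c_i$
are generic and a tilde marks short roots. We show that
\begin{equation}\label{stab}
K_\lambda=H\rtimes\Pi,\qquad L\subset H\subset Spin(12),\qquad \Pi\subset D .
\end{equation}

\noindent Table 4. Stabilizers in $Spin(12)\times SU(2)$.
\[
\begin{array}{c|c|cc|c|c}
\text{type}&z&n_l&n_s&H&\Pi\\ \hline
\emptyset&(c_0,c_1,c_2,c_3)&0&0&SU(2)^3&Q_8\\
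A_1&(0,c_1,c_2,c_3)&1&0&SU(2)^3&Pin(2)\\
A_2&(0,c_1,c_2,-c_1-c_2)&3&0&SU(2)^3&SU(2)\\
\tilde A_1&(c_0,c_1,c_2,c_2)&0&1&SU(2)\times Sp(2)&Q_8\\
A_1+\tilde A_1&(0,c_1,c_2,c_2)&1&1&SU(2)\times Sp(2)&Pin(2)\\
A_2+\tilde A_1&(0,-2,1,1)&3&1&SU(2)\times Sp(2)&SU(2)\\
\tilde A_2&(c_0,c_1,c_1,c_1)&0&3&Sp(3)&Q_8\\
A_1+\tilde A_2&(0,1,1,1)&1&3&Sp(3)&Pin(2)\\
B_2&(0,0,c_2,c_3)&2&2&SU(2)\times SU(4)&Pin(2)\\
B_3&(0,0,1,-1)&6&3&SU(2)\times Spin(7)&SU(2)\\
C_3&(0,1,0,0)&3&6&SU(6)&Pin(2)
\end{array}
\]

We have seen that $\Pi$ fixes $\lambda$ in each row. The
$Sp(n)$-invariant spinors of $\RR^{4n}$ form the $(n+1)$-dimensional
irreducible representation of the commuting $SU(2)$ \cite{Wang}, so they
are the symmetric tensors in $(\CC^2)^{\otimes n}$. Hence the $Sp(2)$ of
$V_2\oplus V_3$ fixes $\lambda$ if $z_2=z_3$, and $Sp(3)$ fixes it if
$z_1=z_2=z_3$. The spinors $\ket{01}$ and $\ket{10}$ of $V_2\oplus V_3$
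are pure with opposite complex structures, so one $SU(4)$ fixes both.
Their difference is real up to a phase and is fixed by $Spin(7)$, acting
on $V_2\oplus V_3$ in its spinor representation. The pure spinor
$\ket{011}$ is fixed by $SU(6)$. So $H$ fixes $\lambda$ in each row. In
each row also $\dim H+\dim\Pi$ equals (\ref{dim}). Therefore $H$ is the
identity component of $K_\lambda\cap Spin(12)$, and $H\Pi$ is an open
subgroup of $K_\lambda$ containing $M$. This proves (\ref{stab}).

Next add a unit vector $v\in\RR^{12}$. Each simple factor of $H$ acts on
its own sum of the $V_k$, which we call a block, and is transitive on the
unit sphere of that block. The group $\Pi$ preserves the blocks. So the
$K_\lambda$-orbit of $v$ is determined by the lengths of its projections
to the blocks. We may take each non-zero projection to be a positive real
number in a single $V_k$. The stabilizer $H_v$ is obtained by the
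replacements
\begin{equation}\label{rule}
Sp(n)\to Sp(n-1),\qquad SU(n)\to SU(n-1),\qquad Spin(7)\to G_2
\end{equation}
on the blocks where $v$ has a non-zero projection. Since $L\subset H$, we
may replace $D$ in (\ref{stab}) by the diagonal of
$L_1\times L_2\times L_3\times D$. This diagonal acts on each $V_k$ by
quaternion conjugation and fixes $v$. With this embedding of $\Pi$,
\begin{equation}\label{stabv}
K_{\lambda,v}=H_v\rtimes\Pi .
\end{equation}

Finally, let $\gamma_a$ be Hermitian gamma matrices of $\RR^{12}$. Define
the real antisymmetric matrix
$\Omega_{ab}=\langle\lambda,i\gamma_a\gamma_b\lambda\rangle$, $a\ne b$.
As $R_0$ preserves $F$, every spinor is $Spin(12)$-conjugate to an element
of $F$. For $\lambda\in F$ the matrix $\Omega$ commutes with $L$. It
therefore acts on $V_k$ as right multiplication by an imaginary quaternion
$\omega_k$, whose components are the expectation values of the Pauli
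matrices of the $k$-th doublet. For (\ref{nf}) only one component
survives, and
\begin{equation}\label{bloch}
|\omega_k|=|z_0^2+2z_k^2-z_1^2-z_2^2-z_3^2| .
\end{equation}
The kernel of $\Omega$ is the sum of those $V_k$ for which $\omega_k=0$.

\medskip
\noindent{\it At $d=11$} a matrix of rank two is
$Z=\lambda_1\lambda_1^T+\lambda_2\lambda_2^T$, with the pair determined up
to $O(2)$. Its little algebra consists of the Lorentz generators which
preserve $\lambda=\lambda_1+i\lambda_2$ up to a phase.

In the massive case identify $S\otimes\CC$ with $\Delta$ by
$P_i=i\gamma_i\gamma_{12}$. Then $Spin(10)$ is the stabilizer in
$Spin(12)$ of the last two basis vectors $u,v$, and $p^i=\Omega_{i,12}$.
So we must consider triples $(\lambda,u,v)$, with $u,v$ orthonormal and
$\Omega v\in\RR u$, modulo $Spin(12)$. The little algebra is $h$ or
$h\oplus u(1)$, where $h$ is the Lie algebra of $H_{u,v}$. Applying
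(\ref{rule}) twice, with $G_2\to SU(3)$, leaves only the ten algebras $h$
of Table 3. Here $g_2\oplus su(2)$ is excluded because it fixes only one
direction in $\RR^{12}$.

The algebras $g_2$ and $spin(7)$ come only from row $B_3$. There we may
take $\lambda=\chi\otimes(\ket{01}-\ket{10})$ with $\chi\in\CC^2$. Then
$\Omega$ is a non-zero multiple of a complex structure on $V_1$ and
vanishes on $V_2\oplus V_3$. The condition $\Omega v\in\RR u$ puts the
$V_1$-components of $u$ and $v$ in one complex line. Rotations of the
orthogonal complex line in $V_1$ fix $u,v$ and change the phase of
$\lambda$. So the $u(1)$ is always present in these two cases.

To see that all entries occur, take $(\lambda,v)$ with $\Omega v\neq0$ and
choose $u$ along $\Omega v$. Then $Z$ has rank two. Indeed
$i\gamma_{11}\gamma_{12}=\pm iP_1\cdots P_{10}$ is $i$ times a real
antisymmetric matrix on $S$, so $\Omega_{11,12}$ vanishes if $\lambda_1$
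and $\lambda_2$ are dependent. Since $u$ is determined by $v$ and the line
$\CC\lambda$, $h$ is the Lie algebra of $H_v$. For
$\lambda=r\lambda(z)$, $r\in R_0$, formula (\ref{stabv}) shows that the
$u(1)$ is present exactly when $r^{-1}U(1)r\subset\Pi$. In the five rows
with $\Pi=Pin(2)$, $\Omega$ is invertible at $r=1$ by (\ref{bloch}), and
hence for $r$ near 1. Taking $r=1$, or $r$ near 1 outside $Pin(2)$, and
varying $v$, we get the first eight $h$ with and without $u(1)$. Row
$B_3$, with $v$ not orthogonal to $V_1$, gives the last two.

If $Z$ is massless, both spinors lie in the same $S_+$, which $T_9$ fixes.
Then $\lambda\in\CC^{16}$ is a half-spinor of $Spin(10)$, and $Spin(9)$ is
the stabilizer of a unit vector $u\in\RR^{10}=\RR^8\oplus\RR^2$. By
\cite[\S4]{Bry} each $Spin(10)$-orbit of unit spinors contains exactly one
spinor
\begin{equation}\label{ten}
\cos\theta\,\xi_1+i\sin\theta\,\xi_2,\qquad 0\le\theta\le\pi/4,
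\end{equation}
where $\xi_1,\xi_2$ are fixed orthonormal real spinors of $Spin(8)$ of one
chirality. The stabilizer is $Spin(7)$ for $\theta=0$, $SU(4)$ for
$0<\theta<\pi/4$, and $SU(5)$ for $\theta=\pi/4$. The first two act only
on $\RR^8$, transitively on its sphere, and rotations of $\RR^2$ change
the phase of (\ref{ten}). For $u\in\RR^2$, $u\in\RR^8$ and any other $u$
we obtain respectively $spin(7)$, $g_2\oplus u(1)$, $g_2$ at $\theta=0$,
and $su(4)$, $su(3)\oplus u(1)$, $su(3)$ at $0<\theta<\pi/4$. At
$\theta=\pi/4$ the line is preserved by $u(5)$, and we obtain
$su(4)\oplus u(1)$. The case $spin(7)$ is precisely that of rank one: it
is the algebra of a massless preon, and it fixes only one line in $S_+$.
This completes Table 3.

\medskip
\noindent{\it At $d=12$} we have $S=\Delta$, with
$P_i=i\gamma_i\gamma_{12}$, $i=1,\dots,11$. The space $S_+$ is $\CC^{16}$,
so the massless orbits are given by (\ref{ten}). The massive orbits are
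the $Spin(12)$-orbits of pairs $(\lambda,v)$ with $|v|=1$ and
$\Omega v=0$, and the mass is $m=|\lambda|^2$.

Move $\lambda$ into $F$. Since $\Omega$ has a kernel, some $\omega_k$
vanishes. The permutations of the $V_k$ lie in $Sp(3)$. They permute the
$D_k$ and fix the symmetric tensors, so they act on $F$ by permuting its
factors. We may therefore assume $\omega_1=0$. This means that
\[
\lambda=\sqrt{m/2}\,\big(\ket0\otimes\eta_0+\ket1\otimes\eta_1\big)
\]
with $\eta_0,\eta_1$ orthonormal in $\CC^2\otimes\CC^2=\RR^4\otimes\CC$.
The group $D_2\times D_3$ and the exchange of the two factors generate
$O(4)$, which preserves the bilinear form $\eta\cdot\eta=2\det\eta$. The
symmetric matrix $C_{\alpha\beta}=\eta_\alpha\cdot\eta_\beta$ and
orthonormality fix all scalar products of the real and imaginary parts of
the $\eta_\alpha$. So $C$ determines the pair up to $O(4)$.

By Takagi's factorization, a transformation $C\to UCU^T$ with $U\in U(2)$
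brings $C$ to the form ${\rm diag}(s,-t)$, $0\le s\le t\le1$. Such a $U$
is an element of $D_1$ times a phase. Put $s=\sin2a$, $t=\sin2b$ with
$0\le a\le b\le\pi/4$. The pair $\cos a\ket{00}+\sin a\ket{11}$,
$\cos b\ket{01}+\sin b\ket{10}$ has this matrix $C$. Hence every massive
preon has the normal form
\begin{equation}\label{twelve}
\lambda=e^{i\varphi}\sqrt{m/2}\;\lambda(\cos a,\sin a,\cos b,\sin b).
\end{equation}
By (\ref{bloch}), $|\omega_2|$ and $|\omega_3|$ are proportional to
$\cos2a+\cos2b$ and $\cos2a-\cos2b$. Counting the vanishing short roots
$z_i\pm z_j$ and using Table 4, we find
\[
\begin{array}{l|c|l|l}
&n_s&H&\ker\Omega\\ \hline
a<b<\pi/4&0&SU(2)^3&V_1\\
a<b=\pi/4&1&SU(2)\times Sp(2)&V_1\\
0<a=b<\pi/4&2&SU(2)\times SU(4)&V_1\oplus V_3\\
a=b=0&3&SU(2)\times Spin(7)&V_1\oplus V_3\\
a=b=\pi/4&6&SU(6)&\RR^{12}
\end{array}
\]
In the fourth line the roots $z_0-z_2$, $z_1\pm z_3$ are mutually
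orthogonal, which excludes the rows with $\tilde A_2$. The kernel is
$H$-invariant, so it is a sum of blocks, and its dimension shows in each
line that it is a single block. Thus $H$ is transitive on the admissible
$v$, and we may put $v=1\in V_1$. Rule (\ref{rule}) now gives the five
groups of Table 2 with their embeddings.

To separate the orbits, form in the rest frame the complex vector
$w_i=\langle J\lambda,P_i\lambda\rangle$ and put
\begin{equation}\label{xy}
x=\frac{w\cdot\bar w}{m^2},\qquad y=\frac{w\cdot w}{m^2}.
\end{equation}
These are $Spin(11)$-invariant, so they depend only on the orbit. For
(\ref{twelve}) the vector $w$ is fixed by $L_2\times L_3$ and lies in the
complexification of ${\rm Im}\,V_1$. The three corresponding $P_i$ act on
$F$ as the Pauli matrices of the first doublet. In a suitable orthonormal
basis this gives $w=\frac m2e^{2i\varphi}(s+t,\,i(s-t),\,0)$, so
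\[
x=\tfrac12(s^2+t^2),\qquad y=e^{4i\varphi}st .
\]
Hence $x,y$ determine $t$ and $e^{4i\varphi}s$. Conversely these two
numbers and $m$ determine the orbit, since
${\rm diag}(e^{i\varphi},e^{-i\varphi})\in D_1$ takes the matrix
$C=e^{2i\varphi}{\rm diag}(s,-t)$ of (\ref{twelve}) to
${\rm diag}(e^{4i\varphi}s,-t)$. The identities $2(x-|y|)=(t-s)^2$ and
$1+|y|^2-2x=(1-s^2)(1-t^2)$ give (\ref{region}) and the first column of
Table 2.

\medskip
\noindent{\it At $d=13$ and $d=14$} we have $S_+=\Delta$ and $R=R_0$. For
$d=14$ the compact group is $K$. The massless orbits are the rays in the
chamber (\ref{chamber}), and Table 4 gives their little groups.

For $d=13$ the compact group is the stabilizer of $v$ in $K$. A massless
orbit is a ray in (\ref{chamber}) together with the lengths of the
projections of $v$ to the blocks, which gives $3+2$ parameters. Formulae
(\ref{rule}) and (\ref{stabv}) give the $12+4+3=19$ pairs of Table 1.
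Different pairs are not conjugate, because $H_v$ is the intersection with
$Spin(11)$ and $\Pi$ is the projection to $R$. The group (\ref{stabv})
commutes with rotations of the span of the real axes of those $V_k$ in
which $v$ has a component. These rotations and the permutations of the
$V_k$ identify all occurrences of a given pair, together with their
vectors $v$. So each pair is one conjugacy class.

\medskip
\noindent{\it In higher dimensions} the generic compact stabilizer is
finite. For $d\ge11$ the massless cone has dimension $N/2+d-2<N$, so the
massive spinors form an open dense set, on which $G$ acts properly. A
principal stabilizer, with Lie algebra $h$, acts trivially on the normal
space to its orbit. As an $h$-module $S$ is then $g/h$ plus a trivial
module, where $g$ is the Lie algebra of $G$. Let $X\in h$ have rotation
angles $\theta_j$ and eigenvalues $\pm i\rho$ on the $R$-doublet, with
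$\rho=0$ if $R$ is trivial. Comparing the traces of $-X^2$ on $S$ and on
$g$ gives
\[
N\Big(\tfrac14\sum\theta_j^2+\rho^2\Big)\le2(d-2)\sum\theta_j^2+8\rho^2 .
\]
So $h=0$ if $N>8(d-2)$. The same argument for $Spin(d-2)\times R$ on $S_+$
applies if $N>16(d-4)$. We have $N=128$ for $d=13,14$, $N=256$ for
$15\le d\le18$, and $N\ge2^{(d-2)/2}$ always. The first inequality
therefore holds for $d\ge13$ and the second for $d\ge15$. In particular
the number of invariants is $N-\dim G$ for all $d\ge13$.

\medskip
\noindent{\it For unrestricted $d$} the special orbits have arbitrary
compact symmetry. Let $\mathcal H$ be any compact Lie group. We show that
for all sufficiently large $k\equiv1\pmod4$ there is a massive preon at
$d=2k+1$ with little group $\mathcal H$, and a massless preon at $d=2k+2$
with little group $\mathcal H\ltimes T_{2k}$.

In both dimensions $R$ is trivial. As real $Spin(2k)$-modules, $S$ in the
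first case and $S_+$ in the second are the space of even forms
$\Lambda^{\rm ev}\CC^k$. The spinor $1$ has stabilizer $SU(k)$, and the
tangent space to its orbit is $i\RR\oplus\Lambda^2$. Let $\psi$ be a sum
of forms of even degrees $j$ with $4\le j<(k-1)/2$. By the slice theorem
\cite{Bre}, the stabilizer of $\lambda=1+\epsilon\psi$ in $Spin(2k)$ is
$SU(k)_\psi$ for small $\epsilon>0$. This spinor is at rest at $d=2k+1$.
Indeed, under the centre of $u(k)$ a $j$-form has charge $j-k/2$. The
bilinears in $\lambda$ then have charges $j-j'$ or $\pm(j+j'-k)$, and none
of these equals the charge $\pm1$ of a vector. It remains to find $\psi$,
with degrees independent of $k$, such that $SU(k)_\psi\cong\mathcal H$.

Embed $\mathcal H$ in $SU(W)$ for some Hermitian space $W$. By the theorem
of Mostow and Palais \cite{Bre}, a closed subgroup of a compact Lie group
is the stabilizer of a vector in some finite-dimensional representation.
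Every irreducible representation of $SU(W)$ occurs in a tensor power of
$W$. After adding the volume form we thus have finitely many tensors
$\tau_a\in W^{\otimes n_a}$ whose common stabilizer in $U(W)$ is
$\mathcal H$. Choose $l\ge2$ with $l\ge n_a$ for all $a$, and write
\[
\CC^k=Y\oplus W_0\oplus W_1\oplus\dots\oplus W_l,\qquad
W_0=W^*,\quad W_1,\dots,W_l\cong W .
\]
Let $\mathcal H$ act trivially on $Y$, which has an orthonormal basis
$e_1,\dots,e_n$ with $n\ge15$. Regard $\tau_a$ as an exterior form in
$W_1\otimes\dots\otimes W_{n_a}$, and let
$\delta_j\in W_0\otimes W_j\subset\Lambda^2$ be the identity tensor. For
large $k$ we can multiply the $\tau_a$ and $\delta_j$ by monomials in the
$e_i$ so that the products have fixed, distinct even degrees $\ge8$. Let
$\psi$ be the sum of these products and of
\[
\psi_4=\sum_{i=1}^n2^{i/2}\,e_i\wedge e_{i+1}\wedge e_{i+3}\wedge e_{i+7},
\qquad
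\psi_6=\sum_{i_1<\dots<i_6}e_{i_1}\wedge\dots\wedge e_{i_6},
\]
with subscripts in $\psi_4$ taken modulo $n$. The group $\mathcal H$ fixes
$\psi$.

Conversely, let $g\in U(k)$ fix $\psi$, and hence each homogeneous part.
Two terms of $\psi_4$ share at most one index. So the contractions of
$\psi_4$ with the $e_i$ are mutually orthogonal. Their squared norms are
sums of different sets of powers of 2, hence distinct and non-zero.
Therefore $g$ is diagonal on $Y$ and preserves $Y^\perp$. Invariance of
$\psi_6$ makes $g|_Y$ a scalar $\zeta$ with $\zeta^6=1$, and that of
$\psi_4$ gives $\zeta^4=1$. So $\zeta=\pm1$. The element $\zeta g$ also
fixes $\psi$ and is the identity on $Y$, so it fixes every $\delta_j$ and
$\tau_a$. It preserves the support $W_0\oplus W_j$ of each $\delta_j$,
hence $W_0$ and each $W_j$. Invariance of the $\delta_j$ forces it to act
on $W_1,\dots,W_l$ by one element of $U(W)$ and on $W_0$ by the dual one.
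Invariance of the $\tau_a$ puts this element in $\mathcal H$. Thus
$U(k)_\psi=\{\pm1\}\times\mathcal H$. Since $k$ is odd and $\mathcal H$
acts with determinant one, $SU(k)_\psi=\mathcal H$.

\end{document}
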